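\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Amplitude of the $n$-vertex one-loop process\\
in a strong magnetic field at high energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The electron loop with $n-1$ photons and one vector or axial-vector vertex is
studied in a magnetic field $B$, at momenta $m^2\ll q^2\ll eB$. In this range the
known term linear in $B$ is suppressed by $m^2$. It is shown that for massless
electrons the first $n-2$ orders of the expansion in $1/eB$ cancel, so that the
amplitude is of order $(eB)^{3-n}$. The coefficient is obtained for every $n\ge3$
and all polarizations. It is a nonzero rational function of the momenta, generated
by a classical recursion. The high-energy form of the linear term is also found
for every $n$. Explicit amplitudes are given for three and four vertices. In the
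process $\gamma\gamma\to\nu\bar\nu\gamma$ the new term exceeds the linear one at
energies above $m(B/B_e)^{1/3}$, up to a logarithm.
\end{abstract}

\section{Introduction}

Magnetars and merging neutron stars can carry fields well above the critical value
$B_e=m^2/e$, where $m$ is the electron mass and $e>0$ the elementary charge.
Photons and neutrinos respond to such a field through electron loops. It is
therefore useful to know how a loop with a given number of vertices depends on $B$.

The three-vertex loop has been studied in detail in connection with photon
splitting~\cite{Adler}. Its strong-field limit does not depend on
$B$~\cite{BMS,CKM}. Gorbar, Hashimoto and Miransky~\cite{GHM} related the loops
on the lowest Landau level to noncommutative QED. They also showed that the excited
levels are needed for the gauge invariance of the three-photon vertex.
Corrections in $1/B$ to the linear response of massless fermions have been derived
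from kinetic theory~\cite{LinYang}.

Less is known for arbitrary $n$. The worldline representation holds in any constant
field, but it has been evaluated for all $n$ only at low photon
energies~\cite{ALS}. Kuznetsov, Mikheev and Rumyantsev~\cite{KMR} obtained the term
linear in $B$ for arbitrary $n$, with no restriction on the ratio of the energies
to $m$. They applied it to $\gamma\gamma\to\nu\bar\nu\gamma$ and found its
high-energy asymptotics. A bosonized description of the lowest level in slowly
varying fields was given by Gralla~\cite{Gralla}.

For vector and axial-vector vertices the linear term vanishes at $m=0$, as do all
loops with $n\ge3$ in the Schwinger model~\cite{Schwinger}. So it need not be the
leading term at high energies. Here we find the term that survives at $m=0$. It is
of order $(eB)^{3-n}$, one power of $B$ above the contribution of the logarithmic
part of the Heisenberg--Euler Lagrangian. To our knowledge it was previously known
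only for $n=3$.

Two ideas are taken from other problems. Cancellations in symmetrized fermion
loops, and their description by the motion of a Fermi surface, are familiar from
the Fermi gas~\cite{NM,DDMS}. The gyration-free orbits that appear below form the
slow manifold of guiding-centre theory~\cite{Burby}.

In Section 2 the massless loop is reduced to a problem of classical motion. In
Section 3 this problem is solved for all $n$; Eqs.~(\ref{v})--(\ref{main}) are the
main result. The electron mass is restored in Section 4. Sections 5 and 6 treat
the processes with three and four vertices.

\section{General analysis of the massless $n$-vertex loop}

We direct the field along the third axis, use the metric $(+,-,-,-)$ and put
$\beta=eB$. For vectors and derivatives we write
\[
a_\pm=a_0\pm a_3,\qquad a_w=a_1-ia_2,\qquad a_{\bar w}=a_1+ia_2 .
\]
The indices $i,k$ take the values $1,2$, and $\epsilon_{12}=1$.

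The $N=n-1$ photons, which may be virtual, are described by the potential
$A_\mu=e\sum_{r=1}^N\varepsilon^{(r)}_\mu e^{-iq_rx}$. Every expression is expanded
in the photons, and each photon is used at most once. A subscript $S$ denotes the
part that contains exactly the photons of the set $S$. This part is proportional
to $e^{-iQ_Sx}$, where $Q_S=\sum_{r\in S}q_r$. We assume throughout that
\begin{equation}
Q_{S\parallel}^2=Q_{S+}Q_{S-}\ne0\qquad\text{for every nonempty }S .
\label{nonexc}
\end{equation}
The kinetic momentum $\Pi_\mu=i\partial_\mu+A^{\rm ext}_\mu+A_\mu$ obeys
$[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}$. Here $F=F^{\rm ext}+f$,
$F^{\rm ext}_{12}=-\beta$ and $f_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$.

The last vertex carries the momentum $q_n=-\sum_{r\le N} q_r$. It couples a vector
$j_\mu$ to the left and right electron currents. The amplitude is the part of
\begin{equation}
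{\cal M}_n=j_\mu\,(g_LJ_L^\mu+g_RJ_R^\mu)\big|_{x=0}
\label{M}
\end{equation}
that contains all $N$ photons, where $J_{L,R}$ are the induced currents. For a
photon, $g_L=g_R=e$. For the neutrino current of the Standard Model,
$g_{L,R}=G_F(g_V\pm g_A)/\sqrt2$, up to a common sign convention.

The reflection $x^3\to-x^3$ preserves $B$ and exchanges the chiralities. Hence
$J_R$ follows from $J_L$ by interchanging the indices $+$ and $-$, and we need only
consider $J_L$. For $m=0$ it is governed by the operator
\begin{equation}
\bar\sigma^\mu\Pi_\mu=
\begin{pmatrix}\Pi_-&-\Pi_w\\-\Pi_{\bar w}&\Pi_+\end{pmatrix}.
\label{weyl}
\end{equation}

\subsection{Separation of the lowest-level poles}

At $A=0$ we have $\Pi_\pm=p_\pm$ and $[\Pi_w,\Pi_{\bar w}]=2\beta$. The inverse
of~(\ref{weyl}) is $G=P_0/p_++G'$. Here $P_0$ projects on the lowest Landau level,
and $G'$ has the denominators $p_+p_--2\beta l$, $l\ge1$.

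Let the longitudinal momenta first be Euclidean. Then $p_+=p_3+ip_4$,
$p_-=-p_+^*$, and $J_L^\mu=\int d^2p\,R^\mu/(2\pi)^2$ with $d^2p=dp_3dp_4$ and
\begin{equation}
R^\mu=\frac{(-e)^N\beta}{2\pi}\sum_{\rm perm}{\rm Tr}\,\big[\bar\sigma^\mu G(\Pi)\,
(\bar\sigma\varepsilon^{(1)})\,G(\Pi-q_1)\cdots
(\bar\sigma\varepsilon^{(N)})\,G(\Pi+q_n)\big].
\label{loop}
\end{equation}
The trace is over the spin and the Landau levels. We take all components of the
$q_r$ to be small compared with $\sqrt\beta$ and divide the integral at
$|p_+|=\sqrt\beta$.

Outside this circle $\|G(\Pi)\|\le1/|p_+|$. Each $G(\Pi-Q)$ can therefore be
expanded in a convergent series in $Q$, and this region gives a function analytic
at $q=0$. Only its Taylor terms of degree at most $4-n$ can diverge. We define
them by the Pauli--Villars regularization of the Dirac field, which preserves gauge
invariance for the $N$ photons.

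Inside the circle $R$ is holomorphic in $p_-$ and meromorphic in $p_+$, with poles
at $p_+=Q_{S+}$. The poles of each diagram are simple by~(\ref{nonexc}). Put
$\hat R=\int_0^{p_-}R(p_+,t)\,dt$, so that $R=-\partial\hat R/\partial p_+^*$.
Stokes' theorem gives
\[
\int_{|p_+|<\sqrt\beta}R\,d^2p=-\frac1{2i}\oint\hat R\,dp_+
+\pi\sum_S\int_0^{Q_{S-}}dt\,\mathop{\rm Res}_{p_+=Q_{S+}}R(p_+,t).
\]
The contour integral is again analytic at $q=0$.

In a residue, one line of the loop is replaced by $P_0$. That line has $p_+=0$ and
$p_-=u=t-Q_{S-}$. The propagators on its two sides, summed over the orderings,
form the perturbation series of two functions. One is the solution $\psi$ of
$\bar\sigma^\mu\Pi_\mu\psi=0$ that reduces at $A=0$ to a lowest-level state with
these momenta. The other is the corresponding solution $\tilde\psi$ of the adjoint
equation. Thus
\begin{equation}
J_L=J_{\rm an}+J_F,\qquad
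J_F^\mu=\frac1{4\pi}\sum_S\int_{-Q_{S-}}^0du\sum_X
\tilde\psi_{\bar S}\,\bar\sigma^\mu\psi_S .
\label{split}
\end{equation}
Here $\bar S$ is the complement of $S$, $X$ labels the states of the lowest level,
and $J_{\rm an}$ is analytic at $q=0$. The only singularities of $J_F$ at small $q$
are poles in the $Q_{S+}$. Equation~(\ref{split}) therefore continues to physical
momenta, and its expansion in $q/\sqrt\beta$ converges.

\subsection{Strong field as a classical limit}

In this subsection we put $\hbar=1/\beta$ and measure $\Pi$, $A$, $F$ and
$u=\beta\kappa$ in units of $\beta$. The photon momenta are not rescaled. Then
$\Pi_\mu=i\hbar\partial_\mu+\dots$ and $F^{\rm ext}_{12}=-1$.

For the unperturbed states we take the Gaussian packets $(0,\chi_0)^T$ centred at
the points $X$ of the transverse plane. At $A=0$ they satisfy
\[
\Pi_+\chi_0=\Pi_w\chi_0=0,\qquad\Pi_-\chi_0=\kappa\chi_0,\qquad
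\Pi_{\bar w}\chi_0=y\chi_0 ,
\]
where $y=-i[(x^1-X^1)+i(x^2-X^2)]$. The sum $\sum_X|\chi_0|^2(\dots)$ equals
$\beta/2\pi$ times the Gaussian average over $y$ with
$\langle y\bar y\rangle=2\hbar$.

We seek the solution in the form
\[
\psi=\chi\begin{pmatrix}Z\\1\end{pmatrix},\qquad \chi=\chi_0e^{-is/\hbar},
\qquad \pi_\mu=\frac{\Pi_\mu\chi}{\chi}.
\]
The Weyl equation becomes
\begin{equation}
\pi_+=Z\pi_{\bar w}+i\hbar\,\partial_{\bar w}Z,\qquad
\pi_w=Z\pi_-+i\hbar\,\partial_-Z .
\label{ric}
\end{equation}
Written out, these equations are
\begin{align*}
\partial_+s-yZ-i\hbar\,\partial_{\bar w}Z&=b_1\equiv
-A_++Z(A_{\bar w}+\partial_{\bar w}s),\\
\partial_ws-\kappa Z-i\hbar\,\partial_-Z&=b_2\equiv-A_w+Z(A_-+\partial_-s).
\end{align*}
The part $S$ of $b_{1,2}$ involves $s$ and $Z$ only for proper subsets of $S$. On
$e^{-iQx}$ times a function of $y$, we have $\partial_w=-iQ_w-2i\partial_y$ and
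$\partial_\mu=-iQ_\mu$ for $\mu=+,-,\bar w$. Eliminating $s$, we find, with $Q=Q_S$,
\begin{multline}
\big[2(1+y\partial_y)+Q_wy-\kappa Q_+-\hbar Q_+Q_-
+\hbar Q_{\bar w}(Q_w+2\partial_y)\big]Z_S\\
=-i(\partial_wb_1-\partial_+b_2)_S .
\label{Z}
\end{multline}

Give $y$ and $\kappa$ degree one and $\hbar$ degree two. The operator
$1+y\partial_y$ is invertible on power series, and all other terms in the bracket
raise the degree. So~(\ref{Z}) determines $Z_S$, and the first equation then gives
$s_S$. The second equation holds because its $\partial_+$ derivative holds and
$Q_{S+}\neq0$. By induction on $S$, \emph{the functions $s$ and $Z$ are power series
in $y,\kappa,\hbar$, with no negative powers of $\hbar$}.

The same elimination shows that the Weyl equation has only one solution among such
series divided by a power of $\hbar$. The momentum expansion of the function $\psi$
in~(\ref{split}) belongs to this class, since its denominators are $\hbar Q_+$ and
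$\hbar[Q_+(\kappa+\hbar Q_-)-2l]$. The two solutions therefore coincide. In the
same way $\tilde\psi=\chi_0^*e^{i\tilde s/\hbar}(\tilde Z,1)$, where $\tilde s$ and
$\tilde Z$ are series in $\bar y,\kappa,\hbar$. At $\hbar=0$ the analogue
of~(\ref{ric}) is $\tilde\pi_+=\tilde Z\tilde\pi_w$,
$\tilde\pi_{\bar w}=\tilde Z\tilde\pi_-$.

The average over $y$ is evaluated by Wick's theorem. A contraction gives $\hbar$
and a vertex from the exponent gives $1/\hbar$, so the expansion in $\hbar$ is a
loop expansion. For any power series $g$ in $y,\bar y,\kappa,\hbar$,
\begin{equation}
\big\langle e^{-i(s-\tilde s)/\hbar}g\big\rangle
=e^{-i\Theta/\hbar}\,[\nu g_*+O(\hbar)] .
\label{wick}
\end{equation}
The star denotes the value at the stationary point at $\hbar=0$. The functions
$\Theta=O(A)$ and $\nu=1+O(A)$ depend on $x$ and $\kappa$ but not on $g$.

Define $v^i$ by $Z_*=-(v^1-iv^2)/2$ and $\tilde Z_*=-(v^1+iv^2)/2$. The spin factor
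in $\tilde\psi\bar\sigma^\mu\psi$ then becomes the null vector $\ell^\mu$ given by
\begin{equation}
\ell^\mu a_\mu=a_++v^ia_i+\tfrac14v^2a_- .
\label{ell}
\end{equation}
We now sum three exact identities over $X$ and apply~(\ref{wick}).

\begin{itemize}
\item[a)] The identity $\partial_\mu(\tilde\psi\bar\sigma^\mu\psi)=0$ gives
$\ell^\mu\partial_\mu\Theta=0$ at order $1/\hbar$. Since
$\ell^\mu\partial_\mu=\partial_++O(A)$ and $Q_{S+}\ne0$, induction on $S$ yields
$\Theta=0$. The next order gives $\partial_\mu(\nu\ell^\mu)=0$.

\item[b)] The identity
$i\hbar\,\partial_\mu(\tilde\chi\chi)=(\pi_\mu-\tilde\pi_\mu)\tilde\chi\chi$ now gives
$\pi_*=\tilde\pi_*\equiv P$. By~(\ref{ric}) and its adjoint,
$P_\mu=\lambda\ell_\mu/2$ with $\lambda=P_-$. In particular $P_i=-\lambda v^i/2$.

\item[c)] The identity $\partial_\mu(\tilde\psi\bar\sigma^\mu\Pi_\nu\psi)
=F_{\mu\nu}\tilde\psi\bar\sigma^\mu\psi$ follows from
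$[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}$. Together with a), it gives the Lorentz equation
for $P$.
\end{itemize}

The lowest-level states with a given $\kappa$ thus move as a classical beam of
massless charges:
\begin{equation}
\ell^\mu\partial_\mu P_\alpha=\ell^\mu F_{\mu\alpha},\qquad
\partial_\mu(\nu\ell^\mu)=0,\qquad(\lambda,v,\nu)\big|_{A=0}=(\kappa,0,1).
\label{beam}
\end{equation}
The solution is unique as a series in $A$ and $\kappa$. Indeed, the part $S$ of the
unknowns enters only through $\partial_+\lambda_S$,
$(\epsilon_{ik}+\frac12\kappa\delta_{ik}\partial_+)v_S^k$ and
$\partial_+\nu_S+\partial_iv^i_S$.

It remains to integrate over $u$ in~(\ref{split}). We expand the integral in its
lower limit and use $\hbar Q_{S-}\psi_S=(i\hbar\partial_--\kappa)\psi_S$. To
leading order, each factor $i\hbar\partial_--\kappa$ is replaced by
$(\partial_-s)_*=\lambda-\kappa-A_-$. Hence
\begin{align}
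J_F^\mu&=\frac{\beta^2}{8\pi^2}\Big\{\sum_{t\ge1}
\frac{(-\partial_\kappa)^{t-1}}{t!}
\big[(\lambda-\kappa-A_-)^t\,\nu\ell^\mu\big]_{\kappa=0}+O(\hbar)\Big\}\nonumber\\
&=\frac{\beta^2}{8\pi^2}\Big\{\int_{\kappa_0}^0d\kappa\,\nu\ell^\mu+O(\hbar)\Big\}.
\label{JF}
\end{align}
The last step is Lagrange's inversion formula, with $\kappa_0(x)$ defined by
$\lambda(x,\kappa_0)=A_-(x)$. Each photon brings a factor $1/\beta$ from the change
of units. The leading term of~(\ref{JF}) is therefore of order $\beta^{3-n}$, and
the remainder is $O(\beta^{2-n})$.

\section{Amplitude for an arbitrary number of photons}

We return to ordinary units and treat $\lambda$ as an independent variable. Put
\[
\dot\lambda=\ell^\mu F_{\mu-}=f_{+-}-v^if_{-i},\qquad
D=\ell^\mu\partial_\mu+\dot\lambda\,\partial_\lambda .
\]
Define $v(x,\lambda)$ by the transverse components of the Lorentz equation
$DP_\alpha=\ell^\mu F_{\mu\alpha}$:
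\begin{equation}
\beta\epsilon_{ik}v^k=-f_{+i}+f_{12}\epsilon_{ik}v^k-\tfrac14v^2f_{-i}
-\tfrac12D(\lambda v^i).
\label{v}
\end{equation}
The component $\alpha=-$ holds by the definition of $\dot\lambda$, and the component
$\alpha=+$ follows from $P^2=0$. If $f$ and $\lambda$ are each given weight one,
Eq.~(\ref{v}) is solved by iteration. The term of weight $r$ is $\beta^{-r}$ times
a polynomial in $\lambda$, $f$ and the derivatives of $f$.

Next define the density
\begin{equation}
\rho(x,\lambda)=\beta-f_{12}+\epsilon_{ik}\partial_iP_k
+\epsilon_{ik}(\partial_\lambda P_i)(f_{-k}-\partial_-P_k),
\qquad P_i=-\tfrac12\lambda v^i .
\label{rho}
\end{equation}
It obeys the Liouville equation
$\partial_\mu(\rho\ell^\mu)+\partial_\lambda(\rho\dot\lambda)=0$. To see this,
consider the closed two-form $\Omega=F-d(P_\mu dx^\mu)$ on the space $(x,\lambda)$.
The Lorentz equation and $P^2=0$ imply that the vector field $D$ annihilates
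$\Omega$. The closed form $\Omega\wedge\Omega$ is therefore the contraction of $D$
with a five-form. Since the coefficient of $\partial_+$ in $D$ is one, the density
of this five-form is proportional to the Pfaffian of $\Omega$ in the directions
$(\lambda,-,1,2)$. This Pfaffian is~(\ref{rho}).

Now let $\lambda(x,\kappa)$ solve $\ell^\mu\partial_\mu\lambda=\dot\lambda$, with
$\lambda=\beta\kappa$ at $A=0$. Differentiating this equation with respect to
$\kappa$ and using the Liouville equation shows that
$\nu=\beta^{-2}\rho\,\partial_\kappa\lambda$ satisfies the continuity equation.
We have thus constructed the unique solution of~(\ref{beam}).

The beam with $\kappa=0$ is the displaced Fermi surface $\lambda_F(x)$ of the
lowest level. It is found by iterating
\begin{equation}
\partial_+\lambda_F=\Big[f_{+-}-v^i(f_{-i}+\partial_i\lambda_F)
-\tfrac14v^2\partial_-\lambda_F\Big]_{\lambda=\lambda_F},
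\label{lam}
\end{equation}
where $1/\partial_+$ acts on the part $S$ as $i/Q_{S+}$. After a change of
variable, the leading term of~(\ref{JF}) becomes
$(8\pi^2)^{-1}\int_{A_-}^{\lambda_F}\rho\,\ell^\mu d\lambda$. Replacing the lower
limit by zero changes it by a polynomial in the momenta.

This polynomial and $J_{\rm an}$ are fixed by gauge invariance. On dimensional
grounds, a term of degree $d$ in the momenta is proportional to
$\beta^{(4-n-d)/2}$. The substitution $\Pi\to-\Pi$ in~(\ref{loop}) shows that $n+d$
is even. So the terms of order $\beta^{3-n}$ or larger have $d\le N-1$, and all
others are $O(\beta^{2-n})$. The divergent terms also have $d\le N-1$, because
$n\ge3$.

To this accuracy, $J_L$ differs from
$(8\pi^2)^{-1}\int_0^{\lambda_F}\rho\,\ell\,d\lambda$ by a polynomial of degree at
most $N-1$ in the independent momenta $q_1,\dots,q_N$. Both expressions are
invariant under $\varepsilon^{(r)}\to\varepsilon^{(r)}+q_r$, hence so is their
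difference. Differentiating its $r$-th Ward identity with respect to $q_r$ shows
that it vanishes at $q_r=0$. Each of its monomials must then contain all $N$
momenta, so the difference is zero.

We have proved the following. \emph{For $m=0$, any $n\ge3$, any polarizations and
any momenta obeying~(\ref{nonexc}), the amplitude~(\ref{M}) is a series in
$1/\beta$ that converges for large $\beta$ and begins with}
\begin{equation}
\boxed{\;{\cal M}_n=\beta^{3-n}C_n+O(\beta^{2-n}),\qquad
J_L^\mu\simeq\frac1{8\pi^2}\int_0^{\lambda_F(x)}d\lambda\,
\rho(x,\lambda)\,\ell^\mu(x,\lambda).\;}
\label{main}
\end{equation}
\emph{The coefficient $C_n$ is obtained by inserting this current and its mirror
image into~(\ref{M}), with $\ell$, $\rho$ and $\lambda_F$ given by~(\ref{ell})
and~(\ref{v})--(\ref{lam}).} It is a rational function of degree $n-2$, found in a
finite number of algebraic steps.

Let us show that the power $3-n$ cannot be lowered for any $n$. Take the photons
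in the mode $\perp$ of Adler~\cite{Adler}, which is the mode considered
in~\cite{KMR}:
\begin{equation}
A_\pm=\pm\phi_\pm,\qquad A_i=0,\qquad
\phi=\sum_r\frac{ie}{\sqrt{q_{r\parallel}^2}}\,e^{-iq_rx}.
\label{mode}
\end{equation}
Subscripts on $\phi$ denote derivatives. We also write
$\{a,b\}=\epsilon_{ik}\partial_ia\,\partial_kb$ and $\nabla=(\partial_1,\partial_2)$.

Assign to each term an index equal to twice its weight minus its number of
transverse derivatives. Then $\lambda$ and $f_{+-}$ have index 2, and $f_{\pm i}$
have index 1. By~(\ref{v}), $v^i=-\epsilon_{ik}\partial_k\phi_+/\beta$ up to terms
of index at least 3. By~(\ref{rho}), $\rho=\beta$ up to terms of index at least 2.
For longitudinal $j$, the terms of $j_\mu J_L^\mu$ with the most transverse
derivatives are therefore those of $j_+\beta\lambda_F/8\pi^2$. In these terms the
$N$-photon part of $\lambda_F$ is
\[
\beta^{1-N}\big(-\partial_+^{-1}\{\phi_+,\,\cdot\,\}\big)^{N-2}\,\Lambda,\qquad
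\Lambda=\partial_+^{-1}\{\phi_+,\phi_-\}.
\]
Keep $j_+$ and the $\varepsilon^{(r)}_+$ fixed, and take successive residues at
$Q_{\{1,2\}+}=0$, $Q_{\{1,2,3\}+}=0$, and so on. This selects a single product of
generically nonzero factors. The current $J_R$ has no pole at $Q_{\{1,2\}+}=0$ and
cannot cancel it. Hence $C_n$ is not identically zero for any $n\ge3$, even or odd,
with a vector or an axial-vector vertex.

\section{Contribution of the electron mass}

Let $m^2\ll q^2\ll\beta$ with the ratios of the momenta fixed. In the error terms
we use units in which $q\sim1$. Consider the difference
${\cal M}_n(m)-{\cal M}_n(0)$, and split each Dirac propagator into its
lowest-level part and the remainder. The norm of the remainder is at most
$(|p|^2+2\beta)^{-1/2}$.

The trace is even in $m$, and the lowest-level poles of a diagram are distinct.
The neighbourhood of each pole therefore changes by $O(m^2\ln m)$ relative to the
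size of the integrand at $p\sim1$. Elsewhere the integrand can be expanded in $m^2$.
Including the overall factor $\beta$, there are three cases.

\begin{itemize}
\item[a)] Diagrams with $t\ge2$ excited lines contribute
$O(\beta^{1-t/2}m^2\ln m)$. For $t=n$ the sum over the levels converges, because
the difference has two extra powers of the momentum in the denominator.

\item[b)] With one excited line, the part of that line of order $\beta^{-1/2}$ is
proportional to $(\gamma\Pi)_\perp$. It changes the orbital level, so the diagram
needs another factor $q_\perp/\sqrt\beta$. The contribution is $O(m^2\ln m)$.

\item[c)] With no excited lines, one obtains the two-dimensional loop
of~\cite{KMR} multiplied by $(\beta/2\pi)[1+O(1/\beta)]$.
\end{itemize}

These estimates extend from Euclidean to physical momenta. The points
$Q_{S\parallel}$ of one diagram have distinct $+$ components and distinct $-$
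components. During the continuation the integration surface can thus be moved with
them, while it stays Euclidean near each point and unchanged at large $p$.

We evaluate the two-dimensional loop by the usual chiral rotation and expansion in
the mass~\cite{CJS,RS}. Phase rotations of the two chiral components remove all the
vertices. Their Jacobian is quadratic in the fields and does not affect $n\ge3$.
The two mass terms acquire the factors $1+U$ and $1+\bar U$, where
\[
1+U=(1+\bar U)^{-1}=\exp\Big(-\sum_{r=1}^nh_re^{-iq_rx}\Big),
\]
\[
h_r=e\Big(\frac{\varepsilon^{(r)}_+}{q_{r+}}-\frac{\varepsilon^{(r)}_-}{q_{r-}}\Big)
\quad(r<n),\qquad h_n=\frac{g_Lj_+}{q_{n+}}-\frac{g_Rj_-}{q_{n-}} .
\]
Expand in $U$ and $\bar U$ with massive propagators, and let
$I_0=i\int dp_0dp_3/[(2\pi)^2(p_\parallel^2-m^2)]$. The tadpole and the bubble give
the effective Lagrangian
\[
m^2I_0\,(U+\bar U+\bar UU)
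-\frac{m^2}{4\pi}\,\bar U\,\ln\!\Big(\frac{\partial_+\partial_-}{m^2}\Big)U ,
\]
and all remaining terms are $O(m^4\ln m)$. The coefficient of $I_0$ vanishes
identically. Combining this with~(\ref{main}), we obtain
\begin{align}
{\cal M}_n={}&\beta^{3-n}C_n-\frac{\beta m^2}{8\pi^2}\Big(\prod_{r=1}^nh_r\Big)
\sum_S(-1)^{|S|}\ln\frac{-Q_{S\parallel}^2-i0}{m^2}\nonumber\\
&+O(\beta^{2-n})+O(m^2\ln m)+O(\beta m^4\ln m).
\label{mass}
\end{align}
Here $S$ runs over the nonempty proper subsets of $\{1,\dots,n\}$.

For even $n$, each error term is small compared with one of the two displayed
terms. These two are comparable, up to a logarithm, at
\begin{equation}
q_c\sim m\,(B/B_e)^{(n-2)/(2n-2)}\ll\sqrt\beta .
\label{qc}
\end{equation}
Above $q_c$ the first term dominates. For odd $n$ the sum vanishes, in agreement
with the selection rule of~\cite{KMR}. The first term is then the leading one
provided $m^2\ln(q/m)\ll q^2(q^2/\beta)^{n-3}$.

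\section{The processes $\gamma\gamma\to\nu\bar\nu$ and $\gamma\to\gamma\gamma$}

For $n=3$ and arbitrary polarizations, Eqs.~(\ref{v})--(\ref{main}) give
\begin{equation}
8\pi^2j_\mu J_L^\mu=j_+(\beta\lambda_2-f_{12}\lambda_1)+\beta\lambda_1v_1^ij_i ,
\label{J2}
\end{equation}
where
\[
v_1^i=\epsilon_{ik}f_{+k}/\beta,\qquad\partial_+\lambda_1=f_{+-},\qquad
\partial_+\lambda_2=-v_1^i(f_{-i}+\partial_i\lambda_1).
\]
With~(\ref{M}), this is the high-energy amplitude of $\gamma\gamma\to\nu\bar\nu$ in
the Standard Model.

To compare with photon splitting, let $A_\pm=\pm\phi_\pm$ describe the mode $\perp$
and let a divergence-free $A_i$ describe the mode $\parallel$. The sum of~(\ref{J2})
and its mirror image is the variation of the action
\[
\frac1{4\pi^2}\int d^4x\,\Big[f_{12}\,\phi_+\phi_-
-\phi\,\epsilon_{ik}\,\partial_+A_i\,\partial_-A_k
-\tfrac13\phi\{\phi_+,\phi_-\}\Big].
\]
Up to the phases of the polarization vectors, its first two terms reproduce the
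amplitudes $\parallel\to\perp\perp$ and $\parallel\to\parallel\perp$ of~\cite{CKM}
at $m\to0$, including the coefficient $e^3/2\pi^2$. The amplitude
$\parallel\to\parallel\parallel$ vanishes at this order, as it does there.

\section{The processes $\gamma\gamma\to\nu\bar\nu\gamma$ and
$\gamma\gamma\to\gamma\gamma$}

For three photons in the mode~(\ref{mode}), the recursion gives
\begin{align*}
v^i&=-\frac{\epsilon_{ik}\partial_k\phi_+}{\beta}
+\frac{(\lambda\partial_+-2\phi_{+-})\,\partial_i\phi_+}{2\beta^2}+\dots,\\
\rho&=\beta+\frac{\nabla\phi_+\!\cdot\!\nabla\phi_--\lambda\nabla^2\phi_+}{2\beta}
+\dots,\\
\lambda_F&=-2\phi_-+\frac{\Lambda}{\beta}+\frac{L}{\beta^2}+\dots,
\end{align*}
where
\[
\partial_+L=-\{\phi_+,\Lambda\}-\partial_+(\phi_-\nabla\phi_+)\cdot\nabla\phi_-
+\tfrac12\phi_{--}(\nabla\phi_+)^2 .
\]
The three-photon part of~(\ref{main}) is then
\begin{align}
8\pi^2\beta\,j_\mu J_L^\mu={}&
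j_+\big[L-\phi_-^2\nabla^2\phi_+-\phi_-\nabla\phi_+\!\cdot\!\nabla\phi_-\big]
-\tfrac12j_-\,\phi_-(\nabla\phi_+)^2\nonumber\\
&+j_i\big[\partial_+(\phi_-^2\partial_i\phi_+)
-\Lambda\,\epsilon_{ik}\partial_k\phi_+\big].
\label{J3}
\end{align}
The current $J_R$ follows from $+\leftrightarrow-$ and $\phi\to-\phi$. With~(\ref{M}),
this is the mass-independent part of the amplitude of
$\gamma\gamma\to\nu\bar\nu\gamma$. The transverse components of the neutrino
current, which are absent from the linear term, enter it at leading order.

Equation~(\ref{J3}) admits two checks. Direct differentiation shows that the
current is conserved. Moreover, although one vertex was singled out in the
derivation, the result is Bose symmetric. For $j_\pm=\pm\partial_\pm\delta\phi$ and
$j_i=0$, integration by parts and the Jacobi identity show that
$\int d^4x\,j_\mu J_L^\mu$ is the variation of
\[
\frac1{16\pi^2\beta}\int d^4x\,\Big[\phi_-^2(\nabla\phi_+)^2
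+\tfrac12\{\phi,\phi_+\}\,\partial_+^{-1}\{\phi_+,\phi_-\}\Big].
\]
Adding the mirror image, we obtain the amplitude for four photons of the mode
$\perp$:
\begin{align}
{\cal M}_4\simeq-\frac{\alpha^2}{\beta\prod_r\sqrt{q_{r\parallel}^2}}
\sum_{\rm perm}\Big[&q_{1-}q_{2-}q_{3+}q_{4+}\,(q_3q_4)_\perp\nonumber\\
&+\frac{(q_1\wedge q_2)(q_3\wedge q_4)\,q_{2+}q_{3+}q_{4-}}{2(q_{3+}+q_{4+})}
+(+\leftrightarrow-)\Big].
\label{M4}
\end{align}
Here $\alpha=e^2/4\pi$, $(ab)_\perp=a_ib_i$ and $a\wedge b=\epsilon_{ik}a_ib_k$. All
momenta are incoming, and the sum is over the 24 permutations.

By~(\ref{mass}), the four-vertex amplitudes have two high-energy regimes, separated
by $q_c\sim m(B/B_e)^{1/3}$:
\begin{itemize}
\item[a)] For $m\ll q\ll q_c$, in the leading logarithmic approximation,
\[
{\cal M}_4\simeq\frac{\beta m^2}{4\pi^2}\,h_1h_2h_3h_4\,\ln\frac{q^2}{m^2}.
\]
Up to the overall sign convention, this is the high-energy formula of~\cite{KMR}.

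\item[b)] For $q_c\ll q\ll\sqrt\beta$, the amplitudes are given by~(\ref{J3})
and~(\ref{M4}). They grow with the energy as $q^2$ and decrease with the field as
$1/B$, whereas the formula of a) decreases as $q^{-4}$ and grows as $B$.
\end{itemize}
For fields of about $10^3B_e$ the interval b) is narrow, and both terms
of~(\ref{mass}) should be kept.

\section{Conclusions}

For every $n\ge3$ and all photon polarizations, the massless $n$-vertex loop in a
strong magnetic field is of order $(eB)^{3-n}$, with the coefficient given
by~(\ref{main}). For even $n$, Eq.~(\ref{mass}) describes the massive amplitude in
the whole range $m^2\ll q^2\ll eB$. It shows that the term linear in the field is
the leading one only below the scale~(\ref{qc}).

The results are restricted to one loop and to momenta obeying~(\ref{nonexc}).
Scalar and pseudoscalar vertices, whose amplitudes are odd in $m$, were not
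considered. For odd $n\ge5$ the mass correction was bounded but not computed.

\end{document}
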